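\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{Uniqueness, finiteness and enumeration of Boutroux curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the plane curves with prescribed behavior at their punctures, Eynard and Oukassi found a Boutroux curve, one on which all periods of $y\,dx$ are imaginary. There are usually several. We prove that exactly one remains when the condition is imposed on the singular curve itself instead of its normalization, and that this curve is the only local minimum of the energy. This holds in every degree, over every compact Riemann surface, and with no genericity assumption. We also show that the Boutroux curves are finite in number. For $y^2=q(x)$ with $\deg q=n$ and generic times, exactly $\binom{n-k}{k}$ of them have $k$ nodes, for each $k<n/2$.
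\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\lambda=y\,dx$ is the Liouville form. The letters $C$ and $c$ denote large and small positive constants, which may change from line to line.

\subsection{Aim and results}

Let $\M$ be the affine space of curves $P(x,y)=0$ on which $\lambda$ has prescribed polar parts, with real residues. A member of $\M$ is a \emph{Boutroux curve} if
\begin{equation}\label{eq:B}
\Re\oint_\gamma\lambda=0
\end{equation}
for every loop $\gamma$ on its normalization. The main theorem of Eynard and Oukassi \cite[Theorem 4.1]{EO} states that $\M$ contains a Boutroux curve, obtained by minimizing an energy $F$, and that Boutroux curves are isolated. It leaves open how many there are and which of them minimize $F$. Uniqueness fails already for $y^2=x^3-g_2x-g_3$ with $g_2\neq0$ fixed, since both nodal members are rational.

We call a curve a \emph{strong Boutroux curve} if \eqref{eq:B} also holds for the loops that pass from one branch to another at a singular point. Definition \ref{def:strong} gives the exact rule, which also covers coinciding polar parts and multiple components. We prove three results.
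\begin{itemize}
\item \textbf{$\M$ contains exactly one strong Boutroux curve, and it is the only local minimum of $F$} (Theorem \ref{th:main}). The degree and the polar parts are arbitrary. The $x$-line may be replaced by any compact Riemann surface, an extension proposed in \cite[Section 8]{EO}.
\item $\M$ contains only finitely many Boutroux curves (Theorem \ref{th:finite}).
\item For $y^2=q(x)$ with $\deg q=n$ and generic times, there are $\binom{n-k}{k}$ Boutroux curves with $k<n/2$ nodes, and no others (Theorem \ref{th:count}).
\end{itemize}

The closest earlier work is the following.

-- For $\lambda^2=q$, the strong condition puts all zeros of $q$ on one level of $\Re\int\sqrt q$. Uniqueness is then due to Strebel \cite{St} for double poles, and to Gupta and Wolf \cite{GW} for higher poles. Bertola \cite{Be} proved existence and uniqueness of admissible hyperelliptic Boutroux curves with a given connectivity. These proofs use the trajectories of a quadratic differential. We know of no earlier uniqueness theorem in higher degree.

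-- The variational approach and the energy are those of \cite{EO}. The convexity of $F$ in period coordinates at smooth curves belongs to special K\"ahler geometry \cite{Fr,Hit}.

-- Kontsevich and Soibelman \cite[Section 8]{KS} constructed affine spaces of irregular spectral curves over any base. To our recollection they also consider a potential on these spaces and anticipate that it has a unique minimum.

\medskip
The difficulty is that period coordinates have monodromy, and that $F$ need not be differentiable at singular curves. We show that at every curve, however singular, $F$ has a strict supporting function made of the periods that stay single-valued there. An induction on the level sets of these periods, in the spirit of Atiyah's connectedness argument \cite{At}, then gives the global statement. Existence is proved anew along the way. In particular we give a new proof that $F$ is proper, because the discs around the punctures that enter its definition must shrink as $P\to\infty$.

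\medskip
The paper is organized as follows.

Section \ref{sec:curves} defines the moduli space and the strong Boutroux property.

Section \ref{sec:energy} estimates the energy near an arbitrary curve and near infinity.

Section \ref{sec:BC} proves uniqueness and finiteness.

Section \ref{sec:apps} treats the Weierstrass curve and counts the hyperelliptic Boutroux curves.

Section \ref{sec:conc} lists what remains open, and Appendix \ref{app} contains two elementary proofs about punctures.

\section{Spectral curves and their moduli}\label{sec:curves}

\subsection{Times and moduli space}

Fix a compact connected Riemann surface $\mathcal C$, a finite set $Z\subset\mathcal C$ and a degree $d$. A \emph{spectral curve} is an equation
\[
P(\lambda)=\lambda^d+a_1\lambda^{d-1}+\dots+a_d=0,
\]
where $a_k$ is a meromorphic $k$-differential with no pole outside $Z$. A plane curve takes this form after division by its leading coefficient in $y$. We write $\tilde\Sigma_P$ for the set of solutions in $T^*(\mathcal C\setminus Z)$, and $\Sigma_P$ for its compact normalization, which may be disconnected.

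At each point of $Z$ choose a coordinate $x$ and put $w=x^{1/d!}$. Each root of $P$ has the form $\theta+\eta\,dw$, with $\eta$ holomorphic in $w$ and with a \emph{polar part}
\[
\theta=\sum_{k\ge1}\theta_kw^{-k}dw .
\]
The coefficients $\theta_k$ are the \emph{times}.

\begin{definition}[Moduli space]
A \emph{moduli space} is a finite-dimensional complex affine space $\M$ of spectral curves, containing a squarefree one, such that:
\begin{itemize}
\item[(H1)] all members have the same polar parts, counted with multiplicity, and the residues $\theta_1$ are real;
\item[(H2)] $g=\dim\M$ equals the total genus of $\Sigma_P$ for generic $P\in\M$.
\end{itemize}
\end{definition}

\begin{remark}[Newton's polygon]
These are the properties of the space attached to a Newton polygon that are stated and used in \cite[Proposition 2.2, Theorem 2.2]{EO}. They can fail for degenerate polynomials: adding a constant to $(y-x^2)^2-1$ changes its times. The next proposition provides a moduli space in all cases.
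\end{remark}

\begin{proposition}[Hitchin bases]\label{prop:hitchin}
Let $\mathcal P$ be a squarefree spectral curve with real residues. The spectral curves with the same polar parts as $\mathcal P$ form a moduli space.
\end{proposition}

Fix a moduli space $\M$, a norm $|\cdot|$ on the coefficients of its members, and a metric on $\mathcal C$. We assume $g\ge1$, since otherwise there is nothing to prove.

\begin{lemma}[Roots]\label{lem:roots}
Let $R\ge2$ and $|P|,|P'|\le R$. Over the discs $|x|\le R^{-C}$ around $Z$, the roots of $P$ split into disjoint groups $\theta+\eta\,dw$ with $|\eta|\le CR$, one group for each polar part. At each point, the roots of $P$ and $P'$ can be matched so that $|\eta-\eta'|$ over these discs, and $|\lambda-\lambda'|$ outside the discs of half the radius, are at most $R^C|P-P'|^{1/d}$.
\end{lemma}

The proposition and the lemma are proved in Appendix \ref{app}.

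\subsection{Periods}\label{sec:periods}

Let $U\subset\M$ be a dense Zariski open set on which $P$ is squarefree and the covers $\Sigma_P\to\mathcal C$ form a smooth family of constant ramification type. For a tangent vector $Q$ at $P\in U$, let $\omega_Q$ be the derivative of $\lambda$ at fixed $x$. It is a holomorphic form on $\Sigma_P$. Indeed, it equals $\dot y\,dx-\dot x\,dy$ in a local trivialization of the family away from $Z$, and the polar parts do not move. Differentiating $P=\prod_i(\lambda-\lambda_i)$ gives
\begin{equation}\label{eq:interp}
Q=-\sum_i\omega_{Q,i}\prod_{j\ne i}(\lambda-\lambda_j).
\end{equation}
So $Q\mapsto\omega_Q$ is injective, and by (H2) every holomorphic form is some $\omega_Q$.

For classes on $\Sigma_P$ we put $\langle u,v\rangle=\int u\wedge v$. The Hodge norm $\|u\|$ is the least $L^2$ norm of a representative. For holomorphic $\omega$ we have $\langle\Re\omega,\Im\omega\rangle=\|\Re\omega\|^2$.

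Fix a closed disc $D\subset\mathcal C\setminus Z$. Restricting \eqref{eq:interp} to $D$ gives
\begin{equation}\label{eq:lower}
|Q|\le C\|\omega_Q\|\qquad\text{for $P$ in a bounded subset of $U$.}
\end{equation}
Put $\rho(P)^2=\int_D\sum_i|\lambda_i|^2$. On all of $U$ we have
\begin{equation}\label{eq:rho}
|d\rho(Q)|\le C\|\omega_Q\|,\qquad |P|\le C(1+\rho(P))^d .
\end{equation}
The second bound follows from $\int_D|a_k|^{2/k}\le C\rho^2$, by homogeneity and finite dimensionality.

To a polar part we attach its real primitive
\[
\varphi=\theta_1\log|w|+\Re\sum_{k\ge2}\frac{\theta_kw^{1-k}}{1-k}.
\]
By Lemma \ref{lem:roots}, this is a function on the part of the curve above small discs around $Z$. Let $\chi$ be a cutoff on $\mathcal C$, supported in these discs and equal to $1$ near $Z$. Then
\[
\alpha=\Re\lambda-d(\chi\varphi)
\]
is a smooth closed form on $\Sigma_P$. Its class is denoted by $\zeta(P)$, and $P$ is a Boutroux curve exactly when $\zeta(P)=0$.

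\subsection{Loops on singular curves}

Let $\bar\Sigma_P$ be obtained from $\tilde\Sigma_P$ by adding one point for each polar part (up to the choice of the root $w$), as the common end of the branches in that group. These compact spaces form a proper family over $\M$. Hence a class $u\in H^1(\bar\Sigma_{P_0},\RR)$ extends to the nearby fibers, uniquely as a germ. Pulling it back to $\Sigma_P$, we get a flat section of $H^1(\Sigma_P,\RR)$ for $P\in U$ near $P_0$.

The extension is explicit. Let $Z'\supset Z$ be a finite set outside which the distinct roots of $P_0$ do not meet. Outside the discs of radius $\epsilon/2$ around $Z'$, these roots are at least a power of $\epsilon$ apart. So for $|P-P_0|\le\epsilon^C$ there is a map $\spe$, defined outside these discs, which sends each root of $P$ to the nearest root of $P_0$. If $u$ is represented by a closed form vanishing over the discs, then its extension is $\spe^*u$.

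\begin{definition}[Strong Boutroux curve]\label{def:strong}
Let $\V_{P_0}$ be the space of germs of flat sections obtained in this way. The form $\alpha$ of $P_0$ defines a class on $\bar\Sigma_{P_0}$, and hence an element $\zeta_{P_0}\in\V_{P_0}$. We call $P_0$ a \emph{strong Boutroux curve} if $\zeta_{P_0}=0$. In other words, the real periods vanish on all the loops of $\bar\Sigma_{P_0}$ that come from loops of nearby generic curves.
\end{definition}

The $\V_P$ are the finite-dimensional stalks of a sheaf on $\M$. A nonzero element of $\V_{P_0}$ is nonzero at every point of $U$ near $P_0$, because $U$ meets every ball in a connected set.

\begin{proposition}\label{prop:meaning}
A strong Boutroux curve is a Boutroux curve. Suppose that $Z\neq\emptyset$, that the $d$ polar parts at each point of $Z$ are distinct, and that the generic $\tilde\Sigma_P$ is smooth. Then $P_0$ is a strong Boutroux curve if and only if \eqref{eq:B} holds for every loop on the possibly singular curve $\tilde\Sigma_{P_0}$.
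\end{proposition}

\begin{proof}
A loop $\gamma$ on $\Sigma_{P_0}$ can be moved off the discs. Then $\spe^{-1}(\gamma)$ is a cycle that maps to a positive multiple of $\gamma$, which proves the first claim.

Under the additional hypotheses, $P_0$ is squarefree and each added point lies on a single branch. The part of a nearby generic curve close to a singular point of $\tilde\Sigma_{P_0}$ is a Milnor fiber, which is connected \cite{Mi}. So every loop comes from a loop of $\Sigma_P$.
\end{proof}

For $u\in\V_{P_0}$, the integral $\int\spe^*u\wedge\lambda=\int u\wedge\spe_*\lambda$ is holomorphic in $P$ on a full neighborhood of $P_0$, since $\spe_*\lambda$ is the sum of a cluster of roots. Let $\ell_u$ be its imaginary part, normalized by $\ell_u(P_0)=0$. It is a smooth function, and on $U$
\begin{equation}\label{eq:ell}
d\ell_u(Q)=\langle u,\Im\omega_Q\rangle .
\end{equation}

\begin{lemma}[Vanishing part of the periods]\label{lem:xi}
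For $P\in U$ near $P_0$ there is a class $\xi(P)\in H^1(\Sigma_P,\CC)$, single-valued in $P$, such that
\[
d\xi(Q)=\omega_Q,\qquad \Re\xi=\zeta(P)-\zeta_{P_0},\qquad \|\xi\|\le C|P-P_0|^c .
\]
\end{lemma}

\begin{proof}
Near a point of $Z'$, write $\lambda=\theta+dh$ on each branch of $\tilde\Sigma_{P_0}$, with $h=O(|w|)$. At points of $Z'\setminus Z$ we take $\theta=0$. Let $\chi_\epsilon$ equal $1$ for $|x|\le\epsilon$ and $0$ for $|x|\ge2\epsilon$, with $|d\chi_\epsilon|\le C/\epsilon$. The closed form $\lambda_\epsilon=\lambda-d(\chi_\epsilon h)$ equals $\theta$ over $|x|\le\epsilon$, so $\spe^*\lambda_\epsilon$ extends over the discs as $\theta$.

Let $\xi$ be the class of the smooth closed form $\lambda-\spe^*\lambda_\epsilon$ on $\Sigma_P$. Changing $\epsilon$ adds an exact form, and keeping $\epsilon$ fixed gives the two identities. By Lemma \ref{lem:roots}, the $L^2$ norm of this form is at most $C\epsilon^{1/d!}+\epsilon^{-C}|P-P_0|^{1/d}$. It remains to take for $\epsilon$ a small power of $|P-P_0|$.
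\end{proof}

\section{The energy and its growth}\label{sec:energy}

\subsection{Regularized area}

\begin{definition}[Energy]
Fix $\mathcal P\in\M$. For $\chi$ with small enough support, put
\[
F(P)=\int_{\mathcal C}\sum_{i=1}^d|\alpha_i|^2\ \Big|_{P}\;-\;\int_{\mathcal C}\sum_{i=1}^d|\alpha_i|^2\ \Big|_{\mathcal P},
\]
where the $\alpha_i$ are the values of $\alpha$ on the $d$ sheets.
\end{definition}

By Stokes' formula, $F$ is $4\pi$ times the energy of \cite[Definition 3.1]{EO}, plus a constant.

\begin{proposition}
$F$ does not depend on $\chi$. For $R\ge2$ and $|P|,|P'|\le R$,
\begin{equation}\label{eq:holder}
|F(P)-F(P')|\le R^C|P-P'|^{1/d}.
\end{equation}
On $U$ we have
\begin{equation}\label{eq:dF}
dF(Q)=2\langle\zeta(P),\Im\omega_Q\rangle .
\end{equation}
\end{proposition}

\begin{proof}
A change of $\chi$ adds to $\alpha$ a form $df$, where $f$ is supported over annuli and depends only on $x$ and $\theta$. The co-closed form $\Re\lambda$ is orthogonal to $df$, and the other new terms do not depend on $P$. Lemma \ref{lem:roots}, with $\chi$ at scale $R^{-C}$, gives \eqref{eq:holder}. The derivative of $\alpha$ at fixed $x$ is $\Re\omega_Q$, whose Hodge star is $\Im\omega_Q$. Differentiating under the integral gives \eqref{eq:dF}.
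\end{proof}

The main estimate is the following.

\begin{theorem}[Growth]\label{th:growth}\leavevmode
\begin{itemize}
\item[(i)] For every $P_0\in\M$, the function $G=F-F(P_0)-2\ell_{\zeta_{P_0}}$ satisfies $G(P)\ge c|P-P_0|^2$ near $P_0$.
\item[(ii)] $F(P)\ge c|P|^{2/d}$ for $|P|$ large.
\end{itemize}
\end{theorem}

\subsection{Degenerating period matrices}\label{sec:charts}

We use resolution of singularities \cite{Hir}, together with the monodromy and nilpotent orbit theorems in weight one \cite[Section 4]{Sc}, in the following form.

Let $(P_k)$ be a sequence in $\M$. After passing to a subsequence, there is a \emph{chart}: a nonconstant holomorphic map $t\mapsto P(t)$, from a neighborhood of the closed unit polydisc of $\CC^g$ to the projective completion of $\M$, with these properties.
\begin{itemize}
\item $P_k=P(t^{(k)})$ with $t^{(k)}\to0$, and $P(t)\in U$ whenever $t_1\cdots t_g\ne0$.
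\item Write $t_j=e^{2\pi iz_j}$. In a suitable symplectic basis, whose $\mathcal A$-cycles are invariant under monodromy, the period matrix is
\begin{equation}\label{eq:tau}
\tau=\sum_jz_jS_j+\tau_0(t).
\end{equation}
Here the $S_j$ are real, symmetric and positive semidefinite, and $\tau_0$ is holomorphic with $\Im\tau_0\ge c$.
\end{itemize}
The bound on $\Im\tau_0$ is obtained by rescaling the $t_j$. By regularity of the Gauss--Manin connection \cite[II.7.9]{De}, the $\mathcal A$-periods of the forms $\omega_Q$ are meromorphic in $t$.

By further blow-ups, we may make any given nonzero fractional ideal monomial. Each old $z_j$ then becomes a nonnegative integer combination of the new ones plus a holomorphic function. So the form \eqref{eq:tau} persists, after another rescaling.

From now on $0\le\Re z_j\le1$, and we put
\[
s_j=\Im z_j,\qquad \sigma=1+\sum_js_j,\qquad I=\Im\tau .
\]
Thus $c\le I\le C\sigma$, and $\Re\tau$ is bounded. A class $u$ with vectors of periods $A,B$ has
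\[
\|u\|^2=\bar A\cdot IA+\overline{(B-\Re\tau\,A)}\cdot I^{-1}(B-\Re\tau\,A).
\]
Hence
\begin{equation}\label{eq:norms}
\bar A\cdot IA\le\|u\|^2,\qquad |A|+|B|\le C\sqrt\sigma\,\|u\|,
\end{equation}
and $\|u\|\le C\sqrt\sigma\,|A|$ if $u$ is holomorphic.

\subsection{Proof of Theorem \ref{th:growth}}

It suffices to prove each inequality, with some $c$, along a subsequence of any sequence tending to $P_0$ or to infinity. So we work in a chart near $t=0$. By continuity we may assume $t_1\cdots t_g\neq0$.

In case (i), let $\Phi=G$ and let $\xi$ be given by Lemma \ref{lem:xi}. In case (ii), let $\Phi=F$ and let $\xi$ be the multivalued class that has the same periods as $\lambda$, on loops representing the basis and avoiding the punctures. Let $A,B$ be the periods of $\xi$. In both cases $dB=\tau\,dA$ and $d\Phi=2\langle\Re\xi,\Im d\xi\rangle$, by \eqref{eq:ell} and \eqref{eq:dF}. With $\beta=B-\tau A$, Riemann's bilinear relations give
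\begin{equation}\label{eq:basic}
d\beta=-d\tau\,A,\qquad d\Phi=2\Re(\bar A\cdot I\,dA)-2\Re\beta\cdot\Im dA .
\end{equation}

\medskip\noindent\emph{Step 1: monomial form.}
In case (i), $A$ is single-valued and not identically zero, and $|A|\le C\|\xi\|$. So $A$ is holomorphic on the polydisc and vanishes at $0$. After blowing up,
\[
A=t^aA_0(t),\qquad a\ge0,\quad a\ne0,
\]
where $A_0$ is holomorphic and $v=A_0(0)\neq0$. By \eqref{eq:lower}, $|t_j\partial_jP|\le C\sqrt\sigma\,|t^a|$. So every $t_j\partial_jP$ is divisible by $t^a$, and
\begin{equation}\label{eq:near}
|P-P_0|\le C|t^a| .
\end{equation}

In case (ii), $dA$ is single-valued, closed and meromorphic. So $A$ is a meromorphic function plus a linear function of $z$. We make monomial the fractional ideal generated by $1$ and the components of the meromorphic part. Then
\[
A=t^aA_0(t)+\sum_jb_jz_j,\qquad a\le0,
\]
where $A_0$ is holomorphic, and $v=A_0(0)\ne0$ if $a\ne0$. Integrating \eqref{eq:rho} radially from the torus $|t_j|=1$ gives $\rho\le C\sigma^{3/2}|t^a|$. Hence $t^{-da}P$ has at most logarithmic growth, so it is holomorphic, and
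\begin{equation}\label{eq:far}
|P|\le C|t^a|^d .
\end{equation}
Since $P$ is unbounded, $a\neq0$.

In view of \eqref{eq:near} and \eqref{eq:far}, it remains to prove in both cases that
\begin{equation}\label{eq:goal}
\Phi\ge c|t^a|^2\qquad\text{near }t=0 .
\end{equation}
Put $\mu=\log|t^a|=-2\pi\sum_ja_js_j$. As $t\to0$, it tends to $-\infty$ in case (i) and to $+\infty$ in case (ii).

\medskip\noindent\emph{Step 2: reduction to comparable $s_j$.}
Fix a large $K$, and replace each $s_j$ by $\min(s_j,K|\mu|)$. This only affects coordinates with $a_j=0$, so $t^a$ is unchanged, and the new point still tends to $0$. The curve $P$ moves by at most $Ce^{(d-2\pi K)|\mu|}$. By \eqref{eq:holder}, $\Phi$ changes by $O(e^{-3|\mu|})$ if $K$ is large enough. We may therefore assume $s_j\le K|\mu|$ for all $j$.

\medskip\noindent\emph{Step 3: estimates along a ray.}
Consider the path $z_j(r)=\Re z_j+irs_j$, on which $|t^a|=e^{\mu r}$. A dot denotes $d/dr$. Let $J=[1,\infty)$ in case (i) and $J=[\frac12,1]$ in case (ii). The terms $o(\cdot)$ below refer to $\min_js_j\to\infty$. They are uniform for $r\in J$, and also for $r\in[\frac14,\frac12]$ in case (ii).

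For a holomorphic function $f(t)$ we have $r|\dot f|\le C\sum_jrs_je^{-2\pi rs_j}=o(1)$. Consequently
\[
A=t^a(v+o(1)),\qquad \dot A=\mu A+o(e^{\mu r}/r),\qquad |I|\le Cr|\mu| ,
\]
and so
\begin{equation}\label{eq:first}
\Re(\bar A\cdot I\dot A)=\mu\big(\bar A\cdot IA+o(e^{2\mu r})\big).
\end{equation}
Let $\delta=\max_j|S_jv|$. From $\dot\beta=-(i\sum_js_jS_j+\dot\tau_0)A$ we get $|\dot\beta|\le C|\mu|e^{\mu r}(\delta+o(1))$. We claim that
\begin{equation}\label{eq:second}
|\beta|\le Ce^{\mu r}(\delta+o(1))\qquad\text{on }J.
\end{equation}
In case (i), $\beta\to0$ as $r\to\infty$, by \eqref{eq:norms} and Lemma \ref{lem:xi}, and we integrate from infinity. In case (ii), $\beta$ and $F$ are bounded at $r=0$. On $[0,1]$ we have $|A|+|\dot A|\le C\mu e^{\mu r}$ and $|\dot\tau|\le C\mu$. So \eqref{eq:basic} gives the crude bounds
\begin{equation}\label{eq:crude}
|\beta|\le C\mu^2e^{\mu r},\qquad |F|\le C\mu^3e^{2\mu r}.
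\end{equation}
Integrating $\dot\beta$ from $r=\frac14$ then gives \eqref{eq:second}.

By \eqref{eq:basic}, \eqref{eq:first} and \eqref{eq:second}, on $J$ we have
\[
\frac{\dot\Phi}{2\mu}\ \ge\ \bar A\cdot IA-Ce^{2\mu r}(\delta+o(1)).
\]
If $\delta=0$, we use $\bar A\cdot IA\ge ce^{2\mu r}$. If $\delta>0$, then $\bar v\cdot S_jv>0$ for some $j$. Since all the $S_k$ are semidefinite,
\[
e^{-2\mu r}\bar A\cdot IA\ge rs_j(\bar v\cdot S_jv+o(1))\to\infty .
\]
Either way, $\dot\Phi/\mu\ge ce^{2\mu r}$ on $J$.

We now integrate over $J$. In case (i), $G\to0$ as $r\to\infty$. In case (ii), $|F|\le C\mu^3e^{\mu}$ at $r=\frac12$, by \eqref{eq:crude}. In both cases $\Phi\ge ce^{2\mu}$ at $r=1$, which is \eqref{eq:goal}.\qed

\subsection{Single-valued periods}

\begin{lemma}[Independence]\label{lem:indep}
If $u\in\V_{P_0}$ is nonzero, then $d\ell_u(P_0)\ne0$.
\end{lemma}

\begin{proof}
Take a chart with $P(0)=P_0$, and put $t=(\epsilon,\dots,\epsilon)$. By (H2), we can write $u=\Re\omega_Q$ at $P(t)$. If $d\ell_u(P_0)=0$, then \eqref{eq:ell} and \eqref{eq:lower} give
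\[
\|u\|^2=d\ell_u(Q)\le C\epsilon|Q|\le C\epsilon\|u\| .
\]
By \eqref{eq:norms}, the periods of $u$ are $O(\epsilon\sqrt{\log(1/\epsilon)})$. They are constant, so $u=0$.
\end{proof}

\begin{lemma}[Continuity]\label{lem:cont}
Let $P_k\to P_0$, and suppose that $\zeta_{P_k}$ is the germ at $P_k$ of some $u_k\in\V_{P_0}$. Then $u_k\to\zeta_{P_0}$.
\end{lemma}

\begin{proof}
We may pass to a subsequence and take a chart. Let $A,B$ be the periods of the class $\xi$ attached to $P_0$. As in Step 1, $A$ is holomorphic and $A(0)=0$. By \eqref{eq:norms}, $s_j\bar A\cdot S_jA$ is bounded. So $S_jA$ vanishes on $t_j=0$, and $z_jS_jA\to0$ as $t\to0$.

The function $B-\sum_jz_jS_jA$ is single-valued with logarithmic growth, hence holomorphic. It vanishes at $0$, by \eqref{eq:norms} and Lemma \ref{lem:xi} applied along the diagonal. Therefore all the periods of $\xi$ tend to $0$ as $t\to0$.

For fixed $k$, replace the zero coordinates of $t^{(k)}$, if any, by $\epsilon>0$. At the resulting point $P$,
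\[
\Re\xi-(u_k-\zeta_{P_0})=\zeta(P)-\zeta_{P_k}.
\]
By Lemma \ref{lem:xi} applied at $P_k$, the right side has norm $O(\epsilon^c)$. By \eqref{eq:norms}, its periods tend to $0$ with $\epsilon$. So the periods of $u_k-\zeta_{P_0}$ are limits of the periods of $\Re\xi$ at points tending to $t^{(k)}$, and they tend to $0$ as $k\to\infty$.
\end{proof}

\section{Boutroux curves}\label{sec:BC}

\subsection{From local to global convexity}

\begin{proposition}\label{prop:l2g}
Let $X$ be a connected manifold and $F:X\to(-\infty,a_\infty)$ a continuous function, where $a_\infty\le+\infty$. Assume that $\{F\le a\}$ is compact for $a<a_\infty$. Let $\mathcal L$ be a sheaf of real vector spaces of smooth functions on $X$, whose stalks are finite-dimensional and contain the constants. Suppose that a germ $\ell^p\in\mathcal L_p$ is given at each point $p$, and that:
\begin{itemize}
\item[(a)] a germ in $\mathcal L_p$ whose differential vanishes at $p$ is constant;
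\item[(b)] $F-\ell^p$ has a strict local minimum at $p$;
\item[(c)] if $p_k\to p$ and $\ell^{p_k}$ is the germ at $p_k$ of some $f_k\in\mathcal L_p$, then $df_k(p)\to d\ell^p(p)$.
\end{itemize}
Then all the sets $\{F<a\}$ are connected, and $F$ has exactly one local minimum. This minimum is the only point $p$ for which $\ell^p$ is constant.
\end{proposition}

\begin{proof}
We use induction on $\dim X$, the case of a point being clear. If $\ell^p$ is constant, then $p$ is a strict local minimum of $F$. The main task is to prove the following for every other point $p$:
\begin{itemize}
\item[$(*)$] $p$ is not a local minimum, and it has a neighborhood $O$ such that $O\cap\{F<F(p)\}$ lies in a single component of $\{F<F(p)\}$.
\end{itemize}

\emph{Slices.} Put $\ell=\ell^p$, and normalize so that $F(p)=\ell(p)=0$. By (a), $\ell$ is the first coordinate of a coordinate system centered at $p$. Choose a closed coordinate ball $\bar D$ on which $G=F-\ell$ is positive except at $p$. Let $\delta=\min_{\partial D}G$, and let $D'\subset\{G<\delta\}$ be a smaller concentric ball. For small $|s|$, let $X_s$ be the component of $D\cap\{G<\delta\}\cap\{\ell=s\}$ that contains the ball $D'\cap\{\ell=s\}$.

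The restrictions of $F$, $\mathcal L$ and the germs $\ell^q$ to $X_s$ satisfy the hypotheses, with $a_\infty=\delta+s$. Compactness and (b) are clear. By (a), if the restriction of a germ of $\mathcal L$ to $X_s$ has zero differential at its base point, then the germ is a multiple of $\ell$ plus a constant. This gives (a) on $X_s$. It also gives (c), after adding to each $f_k$ a multiple of $\ell$ and a constant.

By induction, $F|_{X_s}$ has a unique minimum $m(s)$, and
\[
\ell^{m(s)}=\gamma(s)\,\ell+\text{const}
\]
for some number $\gamma(s)$.

\emph{The curve of minima.} Comparing $m(s)$ with the point $(s,0,\dots,0)$ shows that $G(m(s))\to0$ as $s\to0$. So $m(s)\to p$, and $m(s)$ stays in a compact subset of $D'$ for small $|s|$. Any limit point of $m(s')$ as $s'\to s$ then minimizes $F$ on $D'\cap\{\ell=s\}$, so it equals $m(s)$. Thus $m$ is continuous.

By (c), $\gamma(s)\to1$ as $s\to0$. Put $\kappa(s)=F(m(s))$. For small $|s|$ and for $s'$ slightly larger than $s$, (b) at $m(s)$ gives
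\[
\kappa(s')-\kappa(s)>\gamma(s)(s'-s)>0 .
\]
So the continuous function $\kappa$ is strictly increasing near $0$. The points $m(s)$ with $s<0$ therefore form an arc in $\{F<0\}$ which tends to $p$.

Now let $q$ be near $p$ with $F(q)<0$. Then $s=\ell(q)<0$, because $G\ge0$. By induction, $q$ is connected to $m(s)$ inside $X_s\cap\{F<0\}$. This proves $(*)$.

\emph{Connectedness.} Suppose that $p_1$ and $p_2$ lie in different components of some set $\{F<a\}$. Let $a^*<a_\infty$ be the infimum of the levels $a'$ for which they are connected in $\{F<a'\}$. They lie in different components of $\{F<a^*\}$. On the other hand, intersecting the components of $\{F\le a'\}$ that contain them, for $a'>a^*$, gives a compact connected set $Y\subset\{F\le a^*\}$ containing both.

A strict local minimum at level $a^*$ would be isolated in $Y$, so every point of $Y$ at that level satisfies $(*)$. Assign to each point of $Y$ the component of $\{F<a^*\}$ that contains it, or the one given by $(*)$. This assignment is locally constant on $Y$, which is a contradiction.

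Finally, $F$ attains its minimum. By $(*)$, its local minima are exactly the points where $\ell^p$ is constant, and they are strict. If there were two, the set $\{F<a\}$ would be disconnected for $a$ slightly above the larger of their values.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}[The strong Boutroux curve]\label{th:main}
Every moduli space $\M$ contains exactly one strong Boutroux curve $P_*$. It is the global minimum of $F$, and $F$ has no other local minimum. All the sets $\{F<a\}$ are connected.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:l2g} to $X=\M$. Let $\mathcal L_P$ consist of the germs $\ell_u+\text{const}$ with $u\in\V_P$, and put $\ell^P=2\ell_{\zeta_P}$. The sublevel sets are compact by Theorem \ref{th:growth}(ii). Conditions (a), (b) and (c) are Lemma \ref{lem:indep}, Theorem \ref{th:growth}(i) and Lemma \ref{lem:cont}. By Lemma \ref{lem:indep}, $\ell^P$ is constant exactly when $\zeta_P=0$.
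\end{proof}

\begin{remark}
Under the hypotheses of Proposition \ref{prop:meaning}, a smooth Boutroux curve is strong. So there is at most one, and if it exists it minimizes the energy.
\end{remark}

\subsection{Finiteness}

\begin{theorem}[Finiteness]\label{th:finite}
Every moduli space contains only finitely many Boutroux curves.
\end{theorem}

\begin{proof}
By generic smoothness and induction on the dimension, $\M$ is a finite union of smooth locally closed subvarieties $V$, over each of which the covers $\Sigma_P\to\mathcal C$ form a smooth family of constant ramification type. As in Section \ref{sec:periods}, a nonzero tangent vector to $V$ gives a nonzero holomorphic form $\omega$, and the derivative of $\zeta(P)$ is the nonzero class $\Re\omega$. So the Boutroux curves form a discrete subset of $V$.

By semialgebraic triviality, $V$ is a finite union of semialgebraic sets, over each of which the homology of the punctured curves is generated by semialgebraic families of loops. The periods of $\lambda$ along them are integrals of semialgebraic families of functions. Such integrals are definable in the structure $\RR_{\mathrm{an},\exp}$ \cite{CLR}, which is o-minimal \cite{DM}. The Boutroux curves in $V$ thus form a discrete definable set, and such a set is finite.
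\end{proof}

\section{Examples and applications}\label{sec:apps}

\subsection{The Weierstrass curve}

Consider $y^2=x^3-g_2x-g_3$ with $g_2\ne0$ fixed. The two nodal members are parametrized by
\[
x=z^2-2u,\qquad y=z^3-3uz,\qquad 3u^2=g_2 .
\]
The loop through the node has period $\pm\frac{24}{5}u^2\sqrt{3u}$, so such a curve is strong exactly when $u^5<0$. Theorem \ref{th:main} now gives the full picture.
\begin{itemize}
\item If $g_2^5$ is real and positive, the minimum of $F$ is nodal and there are exactly two Boutroux curves. For $g_2>0$ this confirms the position of the minimum assumed in \cite[Section 7.1]{EO}.
\item Otherwise, the minimum is a smooth elliptic curve and there are exactly three.
\end{itemize}

\subsection{Hyperelliptic curves and the one-matrix model}

Let $n\ge3$ and $N=\lfloor(n-1)/2\rfloor$. We consider the curves
\[
y^2=q(x)=x^n+q_{n-1}x^{n-1}+\dots+q_0 .
\]
Fixing the times amounts to fixing $T=(q_N,\dots,q_{n-1})$. The remaining coefficients parametrize a moduli space $\M_T$. Let $\mathcal T$ be the set of $T$ with real residues. For odd $n$ it is all of $\CC^{n-N}$. For even $n$ it is a smooth real hypersurface, since the residue is $\pm q_N/2$ plus a polynomial in the higher coefficients. In both cases, proper complex algebraic subsets have measure zero in $\mathcal T$.

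\begin{theorem}[Enumeration]\label{th:count}
For almost every $T\in\mathcal T$, all the Boutroux curves in $\M_T$ are smooth or nodal. For $0\le k\le N$, exactly $\binom{n-k}{k}$ of them have $k$ nodes. Their total number is the Fibonacci number $\mathrm{Fib}_{n+1}$ for odd $n$, and $\mathrm{Fib}_{n+1}-1$ for even $n$.
\end{theorem}

Here $\mathrm{Fib}_1=\mathrm{Fib}_2=1$. For example, the one-matrix model with a generic cubic, quartic or quintic potential has $4$, $12$ or $33$ Boutroux curves.

\begin{proof}
For even $n$ we discard the $T$ with zero residue, so that $q$ is never a square. On a Boutroux curve, let $\phi$ be the primitive of $\Re\lambda$ that is odd under $y\mapsto-y$. Varying $q$ in the direction of a polynomial $p$ varies $\lambda$ by $\omega_p=p\,dx/2y$.

\medskip\noindent\emph{Step 1: genericity.}
We claim that for almost every $T$, a Boutroux curve has no root of multiplicity $m\ge3$, and no double root at which $\phi=0$. In the terminology of \cite{Be}, it is simple and noncritical.

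The curves violating this form a countable union of real analytic manifolds $Y$, on each of which the multiplicities and the offending root $x_0$ are fixed in type. If the claim fails, Sard's theorem gives a point $q$ at which some $Y\to\mathcal T$ is a submersion. Write $q=M^2R$ with $R$ squarefree. For $\deg f\le1$, put
\[
p=M(2f'R+fR'),\qquad\text{so that}\quad \deg p<n,\qquad \omega_p=d(f\sqrt R).
\]
As $\omega_p$ has no residue, some tangent vector $\tilde p$ to $Y$ induces the same variation of $T$. The polynomial $\tilde p-p$ is divisible by $M$ and has degree less than $N$. So $\omega_{\tilde p-p}$ is holomorphic with imaginary periods, and $\tilde p=p$.

If $x_0$ has multiplicity $m\ge3$, then $\tilde p$ vanishes at $x_0$ to order at least $m-1>\lfloor m/2\rfloor$. Hence $2f'R+fR'$ vanishes at $x_0$ for every $f$, which is impossible for squarefree $R$. If $x_0$ is double, the derivative of $\phi(x_0)$ along $p$ is $\Re(f\sqrt R)(x_0)$, which is nonzero for a suitable $f$. This proves the claim.

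\medskip\noindent\emph{Step 2: a finite map.}
Fix $k$, and consider pairs of monic polynomials $(M,R)$ of degrees $k$ and $n-2k$, with $q=M^2R$. The map
\[
(M,R)\mapsto(q_k,\dots,q_{n-1})
\]
is weighted homogeneous. The polynomial $nq-xq'=\sum_j(n-j)q_jx^j$ is divisible by $M$. So if $q_k=\dots=q_{n-1}=0$, it vanishes and $q=x^n$. The map is therefore finite, and by the weighted B\'ezout formula its degree is
\[
\frac{(n-k)!}{k!\,(n-2k)!}=\binom{n-k}{k}.
\]
For generic $T$, the pairs with $q\in\M_T$ form a complex manifold $V$ of dimension $N-k$, and
\[
\Pi=(q_k,\dots,q_{N-1}):V\to\CC^{N-k}
\]
is proper of the same degree.

\medskip\noindent\emph{Step 3: Boutroux curves as zeros.}
For $\deg p<N$, put
\[
\Lambda_q(p)=2\int_{\Sigma}\alpha\wedge\Im\omega_p .
\]
Over a large disc the integrand is $\Re(p\,\bar y/y)$, which is bounded. So $\Lambda_q$ is continuous in $q$, also at singular curves and as $T\in\mathcal T$ varies.

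Let $E_M$ be the space of multiples of $M$ of degree less than $N$. The coefficients of $x^k,\dots,x^{N-1}$ identify it with $\CC^{N-k}$. The real linear form $\Lambda_q|_{E_M}$ thus defines a continuous map $\Psi:V\to\CC^{N-k}$.

Suppose that $\Psi(M,R)=0$. The forms $\omega_p$ with $p\in E_M$ include all the holomorphic forms on $\Sigma$, so $q$ is a Boutroux curve. If $R$ had a multiple root $x_0$, then by Step 1 it would be a double root of $q$ with $\phi(x_0)\ne0$. Some $\omega_p$ with $p\in E_M$ would have simple poles at the two points above $x_0$, with residues $\pm1$, and no other pole. Stokes' formula would give $|\Lambda_q(p)|=8\pi|\phi(x_0)|\neq0$. Hence $R$ is squarefree, and $q$ has exactly $k$ nodes. Conversely, each Boutroux curve with $k$ nodes gives exactly one zero of $\Psi$.

At such a zero, $M$ and $R$ are coprime. So $(M,R)\mapsto q$ identifies the tangent space of $V$ with $E_M$, and $\Pi$ is a local coordinate. In this coordinate, the derivative of $\Psi$ is the positive definite form $2\langle\Re\omega_p,\Im\omega_{p'}\rangle$. Every zero therefore has local degree $+1$.

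\medskip\noindent\emph{Step 4: the degree.}
If $k=N$, then $V$ is finite and we are done. Otherwise put
\[
W=\sum_{j=k}^{N-1}|q_j|^{2\,n!/(n-j)} .
\]
We claim that outside a compact subset of $V$, some $p\in E_M$ satisfies both $\Lambda_q(p)>0$ and $dW(p)>0$.

This property is open in $(M,R)$, and invariant under $q(x)\mapsto s^{-n}q(sx)$ for $s>0$. After such rescalings, a sequence leaving every compact subset of $V$ accumulates at a pair with $T=0$ and $q\ne x^n$. For that pair we take $p=nq-xq'\in E_M$. Step 2 shows that $dW(p)>0$. Moreover $p$ is divisible by $\gcd(q,q')$, so $\omega_p$ is holomorphic, and
\[
2\omega_p=(n+2)\lambda-2\,d(xy).
\]
Hence $\Lambda_q(p)=\frac4{n+2}\|\Re\omega_p\|^2>0$, which proves the claim.

It follows that the segment from $\Psi$ to $\nabla W\circ\Pi$ avoids $0$ outside a compact set. The map $\nabla W$ is proper and points outward, so it has degree $1$. The number of zeros of $\Psi$ is thus $\deg\Pi=\binom{n-k}k$. The totals follow from $\sum_{k\le n/2}\binom{n-k}k=\mathrm{Fib}_{n+1}$.
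\end{proof}

\section{Conclusion}\label{sec:conc}

Prescribed times with real residues single out one curve. It can be described either by the vanishing of its real periods, including those through its singular points, or as the only local minimum of the energy. The other Boutroux curves are finite in number.

\smallskip
\textbf{Open questions}
\begin{itemize}
\item We have counted the Boutroux curves only for the family of Theorem \ref{th:count}. The numbers found there are the multiplicities of the Severi strata of the singularity $y^2=x^n$, in the sense of \cite{Sh}. We expect, but have not proved, that in general the count is governed by the Severi strata of $\M$. Other counts of spectral curves are related to rulings in \cite{GHZ}.
\item We have not treated curves in $\CC^*\times\CC^*$. Their periods grow only logarithmically, so Theorem \ref{th:growth}(ii) would need a different proof.
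\end{itemize}

\appendix
\section{Punctures and polar parts}\label{app}

Let $\theta$ be a prescribed polar part, of multiplicity $m$. Let $bw^{-\nu}$ be the leading term of $\prod(\theta-\theta')/dw$, where $\theta'$ runs over the other polar parts at the same point, with multiplicity. Put
\[
f_P(w,\eta)=b^{-1}w^\nu\,P(\theta+\eta\,dw)/dw^d .
\]
If $P$ has the prescribed polar parts, then factoring it shows that
\begin{equation}\label{eq:A}
f_P\text{ is holomorphic at }w=0,\quad\text{and}\quad f_P(0,\eta)\text{ is monic of degree }m .
\end{equation}
Conversely, \eqref{eq:A} yields $m$ roots with bounded $\eta$. So the conditions \eqref{eq:A}, for all $\theta$, characterize the curves with the prescribed polar parts. They are affine in $P$.

\begin{proof}[Proof of Lemma \ref{lem:roots}]
The coefficients of $f_P$ are $O(R)$. For $|w|\le R^{-C}$, Rouch\'e's theorem shows that $f_P$ has exactly $m$ roots in $|\eta|<CR$. Different groups are disjoint, because $(\theta-\theta')/dw$ has a pole.

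The monic polynomial with these $m$ roots is holomorphic in $(P,w)$, with coefficients at most $R^C$. By Cauchy's estimates on the ball of radius $2R$, these coefficients are Lipschitz in $P$ with constant $R^C$. Outside the smaller discs, the same holds for the coefficients of $P$ itself. Finally, the roots of a monic polynomial of degree at most $d$ are H\"older functions of its coefficients, with exponent $1/d$ and a constant polynomial in their size.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hitchin}]
The set is affine by \eqref{eq:A}. It is finite-dimensional because the pole orders of the $a_k$ are bounded. It remains to check (H2).

The injection $Q\mapsto\omega_Q$ of Section \ref{sec:periods} used only (H1). Conversely, let $\omega$ be holomorphic on $\Sigma_P$ for some $P\in U$, and define $Q$ by \eqref{eq:interp}. Its coefficients are single-valued and locally square integrable on $\mathcal C\setminus Z$, hence holomorphic there. Near $Z$, each $\omega_i/dw$ is holomorphic in $w$. So $w^\nu Q(\theta+\eta\,dw)/dw^d$ is holomorphic at $w=0$, and has degree less than $m$ there. Thus $P+Q$ satisfies \eqref{eq:A}, and $\omega=\omega_Q$.
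\end{proof}

\end{document}
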